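\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Well-posedness of the mKdV hierarchy]{On the local well-posedness of the mKdV hierarchy: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53}

\begin{abstract}
A short proof is given of Gr\"unrock's theorem that the $j$th equation of the mKdV hierarchy is locally well-posed for data with finite norm
$$\|v_0\|_{\widehat H^r_s(\R)}=\|\lb\xi\rb^s\widehat{v_0}\|_{L^{r'}_\xi},\qquad 1<r\le2,\qquad s\ge\frac{2j-1}{2r'}.$$
The endpoint regularity is included. One weighted H\"older inequality reduces all nonlinear terms, of whatever degree and for all $j$ and $r$, to the same two integrals in one real variable. These are estimated by substitution. The proof needs no Strichartz, local smoothing or maximal function estimates, no Hardy-Littlewood-Sobolev inequality, no resonance identity, no dyadic decomposition and no interpolation theorem.
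\end{abstract}

\keywords{mKdV hierarchy -- local well-posedness -- Fourier-Lebesgue spaces -- Fourier restriction norm method}

\maketitle
\tableofcontents

\section{Introduction: One estimate for a whole tower}

This note is concerned with the initial value problem on the line for the modified Korteweg-de Vries (mKdV) equation
$$\pd_tv+\pd_x^3v=6v^2\pd_xv$$
and for the higher flows commuting with it. Let us first recall what these flows look like. In terms of the recursion operator
$$\mathcal R=\pd_x^2-4v^2-4(\pd_xv)\pd_x^{-1}v,$$
see Olver \cite{O}, the $j$th of them is $\pd_tv+(-1)^{j+1}\mathcal R^j\pd_xv=0$, and $j=1$ gives back mKdV. As explained in \cite[Section 1]{G10}, it can be brought into the form
\begin{equation}\label{eq}
\pd_tv+(-1)^{j+1}\pd_x^{2j+1}v+\NN(v)=0,
\end{equation}
where
\begin{equation}\label{nl}
\NN(v)=\sum_{k=1}^j\ \sum_{|l|=2(j-k)+1}a_{kl}\,\pd_x^{l_0}\prod_{i=1}^{2k+1}\pd_x^{l_i}v .
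\end{equation}
Integrability will play no role, and we allow arbitrary complex constants $a_{kl}$. Two features of \eqref{nl} matter:
\begin{itemize}
\item every term has at least three factors, and
\item a term with $m$ factors carries $2j+2-m$ derivatives.
\end{itemize}
The second one expresses the invariance of \eqref{eq} under $v\mapsto\lambda v(\lambda x,\lambda^{2j+1}t)$. It also says that each factor beyond the third comes with one derivative less. This saving is enough to control the Fourier transform of such a factor in $L^1$, so that it merely translates frequency and modulation. We shall therefore prove one estimate for three factors, uniformly with respect to such translations, and it will serve for the entire hierarchy.

\section{Statement of results}

\subsection{Well-posedness and the multilinear estimate}

Fix $j\ge1$, write $\lb\xi\rb=(1+\xi^2)^{1/2}$ and $\frac1r+\frac1{r'}=1$, and let $\F_x$ and $\F$ denote the Fourier transforms in space and in space-time. The norms for data and solutions are
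$$\|v_0\|_{\widehat H^r_s}=\|\lb\xi\rb^s\F_xv_0\|_{L^{r'}_\xi},\qquad
\|u\|_{X^r_{s,b}}=\|\lb\xi\rb^s\lb\tau-\xi^{2j+1}\rb^b\F u\|_{L^{r'}_{\xi\tau}}.$$
For a time interval $J$, the space $X^r_{s,b}(J)$ consists of the restrictions to $\R\times J$ and carries the quotient norm. We abbreviate $X^r_{s,b}([-\delta,\delta])$ by $X^r_{s,b}(\delta)$ and put
$$s_j(r)=\frac{2j-1}{2r'}.$$
The following is the main theorem of Gr\"unrock's paper \cite[Theorem 1]{G10}. The exponent $b>\frac1r$, which is left unspecified there, is made explicit.

\begin{theorem}\label{main}
Let $1<r\le2$, $s\ge s_j(r)$ and $\frac1r<b<\frac1r+\frac{2}{(2j+1)r'}$. For every $R>0$ there is $\delta=\delta(R)>0$ with the following properties. If $v_0\in\widehat H^r_s$ and $\|v_0\|_{\widehat H^r_{s_j(r)}}\le R$, then \eqref{eq}, \eqref{nl} has exactly one solution $v\in X^r_{s,b}(\delta)$ with $v(0)=v_0$. It belongs to $C([-\delta,\delta],\widehat H^r_s)$. On every set of such data which is bounded in $\widehat H^r_s$, the map $v_0\mapsto v$ is Lipschitz continuous from $\widehat H^r_s$ to $X^r_{s,b}(\delta)$.
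\end{theorem}

As in \cite{G10}, solutions may be complex valued, any factors in \eqref{nl} may be conjugated, and the flow map is real analytic. The bound $s\ge s_j(r)$ cannot be lowered for this class of equations if uniformly continuous dependence is required, see \cite{KPV01} and \cite[Proposition 1]{G10}. We deduce Theorem \ref{main} in Section \ref{fix} from the next estimate, whose proof occupies Sections \ref{phase} and \ref{multi}.

\begin{theorem}\label{est}
Let $m\ge3$ and let $l_0,\dots,l_m\ge0$ be integers with $\sum_{i=0}^ml_i\le2j+2-m$. If $1<r\le2$, $s\ge s_j(r)$, $b>\frac1r$ and $b'<-\frac{2j-1}{(2j+1)r'}$, then
\begin{equation}\label{mest}
\Big\|\pd_x^{l_0}\prod_{i=1}^m\pd_x^{l_i}u_i\Big\|_{X^r_{s,b'}}\ls\sum_{i=1}^m\|u_i\|_{X^r_{s,b}}\prod_{k\ne i}\|u_k\|_{X^r_{s_j(r),b}}.
\end{equation}
\end{theorem}

\subsection{Concerning earlier proofs}

Theorem \ref{main} was reached in several steps.
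\begin{itemize}
\item For $r=2$ the threshold $s\ge\frac14$ for mKdV is due to Kenig, Ponce, and Vega \cite{KPV93}, and the threshold $s\ge\frac34$ for $j=2$ is due to Kwon \cite{K}.
\item For $j=1$, Gr\"unrock \cite{G04} adapted Bourgain's method \cite{B} to the spaces $\widehat H^r_s$ and treated $r>\frac43$. Gr\"unrock and Vega \cite{GV} covered all $r>1$ by means of trilinear estimates for free waves.
\item The general case is proved in \cite[Sections 3 and 4]{G10}. The cubic terms are handled by a bilinear estimate and its dual, an estimate of Fefferman-Stein type, two trilinear estimates and a resonance identity. The higher terms are handled separately, by interpolating between an estimate for $r$ near $1$ and one for $r=2$. The latter rests on local smoothing and a maximal function estimate.
\end{itemize}
Adams \cite{A} has carried this scheme over to the NLS hierarchy, and the trilinear estimates of \cite{GV} are used again by Chen, Guo, and Huang \cite{CGH}. We know of no other proof of Theorem \ref{main} in its full range.

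Our argument has the following sources. Reducing an $X_{s,b}$-estimate to integrals over frequencies by the Cauchy-Schwarz inequality goes back to Bourgain \cite{B} and to Kenig, Ponce, and Vega \cite{KPV96}. Weighted Schur tests were developed in this context by Tao \cite{T}. Closest in spirit are the frequency-restricted estimates of Correia, Oliveira, and Silva \cite{COS}, which Chapouto, Correia, and Ramos \cite{CCR} have used in Fourier-Lebesgue spaces. The substitution in Lemma \ref{first} below is the one behind the bilinear estimate \cite[Lemma 1]{G10}, and freezing modulations, as in Section \ref{multi}, is the usual transfer principle.

What we add is a choice of pairing and weights that works in all frequency regions at once. Among the three largest input frequencies we always pair the first with the third, and the second with the output. The weight is the spread $D$ of the three moduli, cut off from below at $N^{-(2j-1)/2}$, where $N$ is the size of the largest. With this weight alone a logarithm would be lost at $s=s_j(r)$. It is recovered from a small power of $\lambda=N^{(2j-1)/2}D$, which Lemma \ref{second} supplies.

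Theorem \ref{est} is tailored to Theorem \ref{main}. In \cite{G10} the cubic estimate is stated for a wider range of $b'$, and the higher ones for $s>-\frac1{r'}$. Neither is needed for Theorem \ref{main}, and we do not reprove them.

\section{Estimates for the phase of the generalized Airy equation}\label{phase}

From now on $n=2j+1$ and $\nu=2j-1$. We fix $m\ge3$ and $\alpha,\beta\in\R$. Implicit constants may depend on $j$, $m$ and the exponents, but never on $\alpha$, $\beta$ or on variables which are held fixed. Let $\Gamma$ be the set of all $(\xi_0,\xi_1,\xi_2,\xi_3,\sigma_0,\sigma_1)\in\R^6$ with
\begin{gather}
\xi_0+\xi_1+\xi_2+\xi_3=\beta,\qquad\sigma_0+\sigma_1+\xi_0^n+\xi_1^n+\xi_2^n+\xi_3^n=\alpha,\label{G1}\\
|\xi_1|\ge|\xi_2|\ge|\xi_3|,\qquad|\beta|\le(m-3)|\xi_3|.\label{G2}
\end{gather}
We integrate over $\Gamma$ with Lebesgue measure in any three of the $\xi_i$ and one of the $\sigma_i$. The choice is immaterial, since the Jacobians are $\pm1$. On $\Gamma$ we define
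\begin{gather*}
N=\max(1,|\xi_1|),\qquad d=|\xi_1|-|\xi_3|,\qquad D=d+N^{-\nu/2},\qquad\lambda=N^{\nu/2}D,\\
W=N^{3-m}\Big(\frac{N^2}{\lb\xi_2\rb\lb\xi_3\rb}\Big)^{\nu/2}.
\end{gather*}
Note that $N$, $d$, $D$, $\lambda$ depend on $\xi_1$ and $\xi_3$ only, and that $1\le\lambda\le2N^{n/2}$.

\subsection{Two integrals in one variable}

We use two elementary facts. The first is
\begin{equation}\label{E1}
|x^{2j}-y^{2j}|\ge\max(|x|,|y|)^\nu\,\big||x|-|y|\big|\qquad(x,y\in\R).
\end{equation}
The second is that every real polynomial $h$ of degree at most $n$ satisfies
\begin{equation}\label{E2}
\int_\R|h'(x)|\lb h(x)\rb^{-\gamma}dx\le n\int_\R\lb y\rb^{-\gamma}dy\ls1\qquad(\gamma>1),
\end{equation}
as one sees by substituting $y=h(x)$ on each interval of monotonicity. In the next two lemmas the integrals extend over the respective sections of $\Gamma$.

\begin{lemma}\label{first}
Let $\gamma>1$. Then for fixed $(\xi_0,\sigma_0,\xi_2)$
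$$\int N^\nu D\,\lb\sigma_1\rb^{-\gamma}d\xi_1\ls1.$$
\end{lemma}

\begin{proof}
Since $\xi_1+\xi_3$ is fixed, $\sigma_1$ is a polynomial in $\xi_1$ with derivative $\sigma_1'=n(\xi_3^{2j}-\xi_1^{2j})$. Where $d>N^{-\nu/2}$, we must have $|\xi_1|>1$. Hence $N^\nu D\le2|\xi_1|^\nu d\le2|\sigma_1'|$ by \eqref{E1}, and \eqref{E2} applies. Where $d\le N^{-\nu/2}$, we have $0\le|\xi_1|-|\xi_2|\le N^{-\nu/2}\le1$ and thus $N\sim\lb\xi_2\rb$. This part has measure $\ls\lb\xi_2\rb^{-\nu/2}$, and on it $N^\nu D\le2N^{\nu/2}\ls\lb\xi_2\rb^{\nu/2}$.
\end{proof}

\begin{lemma}\label{second}
Let $\gamma>\frac\nu n$. Then there is $\e>0$ such that for fixed $(\xi_1,\sigma_1,\xi_3)$
$$\int W\lb\sigma_0\rb^{-\gamma}d\xi_2\ls D\lambda^{-\e}.$$
\end{lemma}

\begin{proof}
Choose $\theta$ with $\frac\nu n<\theta<\min(1,\gamma)$ and put $\e=\theta-\frac\nu n$, so that $0<\e<\frac2n$. By \eqref{G2} the range of $\xi_2$ has measure at most $2D$. The number $c=\xi_0+\xi_2=\beta-\xi_1-\xi_3$ is fixed, and we distinguish two cases according to its size.

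\medskip
Case 1: $|c|\le N^{-\nu/2}$. Then
$$d\le|\xi_1+\xi_3|\le(m-3)|\xi_3|+N^{-\nu/2}.$$
This gives $N\ls\lb\xi_3\rb\le\lb\xi_2\rb$ and hence $W\ls N^{3-m}$. If $m=3$, it also gives $\lambda\le2$. If $m\ge4$, then $N^{3-m}\le N^{-1}\ls\lambda^{-2/n}$. Either way $W\ls\lambda^{-\e}$, and the claim follows.

\medskip
Case 2: $|c|>N^{-\nu/2}$. We first show that
\begin{equation}\label{star}
\int\Big(\frac N{\lb\xi_2\rb}\Big)^{n/2}\lb\sigma_0\rb^{-\gamma/\theta}d\xi_2\ls N^{-\nu/2}.
\end{equation}
From \eqref{G1} and \eqref{G2} we get
\begin{equation}\label{tri}
|\xi_1|\le|\xi_0|+(m-1)|\xi_2|.
\end{equation}
It follows that $\max(|\xi_0|,|\xi_2|)\ge N/m$; if $N=1$, use $|c|>1$ instead of \eqref{tri}. Now $\sigma_0$ is a polynomial in $\xi_2$ with derivative $\sigma_0'=n(\xi_0^{2j}-\xi_2^{2j})$, so by \eqref{E1}
$$|\sigma_0'|\gs N^\nu\Delta,\qquad\text{where}\quad\Delta=\big||\xi_0|-|\xi_2|\big|=\min(|c|,|c-2\xi_2|).$$
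We split the integral in \eqref{star} into two parts.
\begin{itemize}
\item If $\lb\xi_2\rb\le\frac N{2m}$, then $N=|\xi_1|$, and \eqref{tri} yields $\Delta\ge\frac N2$. Thus $|\sigma_0'|\gs N^{n-1}$, and by \eqref{E2} this part contributes $\ls N^{n/2}N^{1-n}=N^{-\nu/2}$.
\item If $\lb\xi_2\rb>\frac N{2m}$, the integrand is $\ls\lb\sigma_0\rb^{-\gamma/\theta}\le1$. The interval $|c-2\xi_2|\le N^{-\nu/2}$ has length $N^{-\nu/2}$. Outside of it $\Delta\ge N^{-\nu/2}$, so $|\sigma_0'|\gs N^{\nu/2}$, and \eqref{E2} gives the bound $N^{-\nu/2}$ again.
\end{itemize}
This proves \eqref{star}. Since $\nu\le n\theta$ and $\lb\xi_2\rb\ls N$, H\"older's inequality turns \eqref{star} into
$$\int\Big(\frac N{\lb\xi_2\rb}\Big)^{\nu/2}\lb\sigma_0\rb^{-\gamma}d\xi_2\ls D^{1-\theta}N^{-\nu\theta/2}=D\lambda^{-\theta}.$$
The rest of $W$ is at most $(N/\lb\xi_3\rb)^{\nu/2}$. This is $\ls\lambda^{\nu/n}$, because $N\ls\lb\xi_3\rb$ if $d\le\frac N2$, and $\lambda\ge\frac12N^{n/2}$ otherwise. The product of the two bounds is $D\lambda^{-\e}$.
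\end{proof}

\subsection{The quadrilinear estimate}

\begin{prop}\label{quad}
Let $1<r\le2$, $b>\frac1r$ and $b'<-\frac\nu{nr'}$. Then for nonnegative functions $f_0(\xi_0,\sigma_0)$, $f_1(\xi_1,\sigma_1)$, $g_2(\xi_2)$, $g_3(\xi_3)$
$$\int_\Gamma N^{\frac\nu r}W^{\frac1{r'}}\lb\sigma_0\rb^{b'}\lb\sigma_1\rb^{-b}f_0f_1g_2g_3\ls\|f_0\|_{L^r}\|f_1\|_{L^{r'}}\|g_2\|_{L^{r'}}\|g_3\|_{L^{r'}}.$$
\end{prop}

\begin{proof}
Take $\e$ from Lemma \ref{second} with $\gamma=-b'r'$. By H\"older's inequality the left hand side is at most $A^{1/r}B^{1/r'}$, where
\begin{align*}
A&=\int_\Gamma f_0^r\,g_2^r\cdot N^\nu D\lb\sigma_1\rb^{-br}\cdot D^{r-2}\lambda^{-\e(r-1)},\\
B&=\int_\Gamma f_1^{r'}g_3^{r'}\cdot W\lb\sigma_0\rb^{b'r'}\cdot D^{-1}\lambda^{\e}.
\end{align*}
Integrating first over $\xi_2$, we get $B\ls\|f_1\|_{L^{r'}}^{r'}\|g_3\|_{L^{r'}}^{r'}$ from Lemma \ref{second}. It remains to show $A\ls\|f_0\|_{L^r}^r\|g_2\|_{L^{r'}}^r$. For $r=2$ this is immediate from Lemma \ref{first} and $\lambda\ge1$.

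Let $r<2$ and $\kappa=\e\frac{r-1}{2-r}$, so that the last factor in $A$ equals $(D^{-1}\lambda^{-\kappa})^{2-r}$. We dominate it by a function of $\xi_0$ and $\xi_2$ alone. Put
$$\zeta=\beta-\xi_0=\xi_1+\xi_2+\xi_3,\qquad\mu=\lb\zeta\rb^{\nu/2}\ls N^{\nu/2}.$$
With suitable signs, $\xi_1$ and $\xi_3$ differ from $\pm\xi_2$ by $|\xi_1|-|\xi_2|$ and $|\xi_2|-|\xi_3|$, respectively. Hence
$$|\zeta-q\xi_2|\le d\qquad\text{for some }q\in\{-1,1,3\}.$$
Moreover $\mu D\gs1$. This is clear for $d\ge1$, while for $d<1$ we have $|\zeta|\ge|\xi_2|-d\ge|\xi_1|-2$ and therefore $\mu\gs N^{\nu/2}$. Altogether $\lambda\gs\mu D\gs\lb\mu(\zeta-q\xi_2)\rb$, which gives
$$D^{-1}\lambda^{-\kappa}\ls\mu(\mu D)^{-1-\kappa}\ls K(\xi_0,\xi_2):=\sum_{q\in\{-1,1,3\}}\mu\lb\mu(\zeta-q\xi_2)\rb^{-1-\kappa}.$$
As $\zeta$ and $\mu$ depend only on $\xi_0$, we have $\int K\,d\xi_2\ls1$. Now we integrate over $\xi_1$ by Lemma \ref{first}, and then over $\xi_2$ by H\"older's inequality with $\frac r{r'}+(2-r)=1$. This yields
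$$A\ls\iint f_0^r\Big(\int g_2^rK^{2-r}d\xi_2\Big)d\xi_0d\sigma_0\ls\|f_0\|_{L^r}^r\|g_2\|_{L^{r'}}^r.\qedhere$$
\end{proof}

\section{$X^r_{s,b}$-estimates - proof of Theorem \ref{est}}\label{multi}

Preparations: Denote the frequency and the modulation of $u_i$ by $\xi_i$ and $\sigma_i=\tau_i-\xi_i^n$, and those of the product by $-\xi_0$ and $-\sigma_0$. Because $n$ is odd, the convolution constraints read
\begin{equation}\label{conv}
\sum_{i=0}^m\xi_i=0,\qquad\sum_{i=0}^m(\sigma_i+\xi_i^n)=0.
\end{equation}
We write $\int_*$ for the integral over \eqref{conv} with respect to $\prod_{i=1}^md\xi_id\sigma_i$. By duality it suffices to estimate
\begin{equation}\label{dual}
\int_*\lb\xi_0\rb^s\lb\sigma_0\rb^{b'}f_0(\xi_0,\sigma_0)\prod_{i=0}^m|\xi_i|^{l_i}\prod_{i=1}^m|\F u_i(\xi_i,\sigma_i+\xi_i^n)|
\end{equation}
for $f_0\ge0$ with $\|f_0\|_{L^r}=1$.

\begin{proof}[Proof of Theorem \ref{est}]
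By symmetry we consider only the region $|\xi_1|\ge\dots\ge|\xi_m|$, which will produce the first summand in \eqref{mest}. Here
$$\lb\xi_0\rb^s\ls\lb\xi_1\rb^s\qquad\text{and}\qquad\prod_{i=0}^m|\xi_i|^{l_i}\ls N^{\nu+3-m}.$$
Let
$$f_i(\xi,\sigma)=\lb\xi\rb^{t_i}\lb\sigma\rb^b|\F u_i(\xi,\sigma+\xi^n)|,\qquad t_1=s,\quad t_2=\dots=t_m=s_j(r),$$
so that $\|f_i\|_{L^{r'}}=\|u_i\|_{X^r_{t_i,b}}$. Since $s_j(r)=\frac\nu{2r'}$, the definition of $W$ gives
$$N^{\nu+3-m}(\lb\xi_2\rb\lb\xi_3\rb)^{-s_j(r)}=N^{\frac\nu r}W^{\frac1{r'}}N^{\frac{3-m}r}\ls N^{\frac\nu r}W^{\frac1{r'}}\prod_{i=4}^m\lb\xi_i\rb^{-\frac1r}.$$
The contribution of our region to \eqref{dual} is therefore bounded by a multiple of
$$\int_*N^{\frac\nu r}W^{\frac1{r'}}\lb\sigma_0\rb^{b'}f_0\prod_{i=1}^m\lb\sigma_i\rb^{-b}f_i\prod_{i=4}^m\lb\xi_i\rb^{-\frac1r-s_j(r)},$$
the integral being taken over that region. Now freeze $\sigma_2$, $\sigma_3$ and all $(\xi_i,\sigma_i)$ with $i\ge4$. The other variables range over a subset of $\Gamma$, with
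$$\beta=-\sum_{i=4}^m\xi_i,\qquad\alpha=-\sigma_2-\sigma_3-\sum_{i=4}^m(\sigma_i+\xi_i^n).$$
We apply Proposition \ref{quad} with $g_i=f_i(\cdot,\sigma_i)$, $i=2,3$, and then integrate over the frozen variables. The result is
$$\|f_1\|_{L^{r'}}\prod_{i=2}^3\int\lb\sigma\rb^{-b}\|f_i(\cdot,\sigma)\|_{L^{r'}}d\sigma\ \prod_{i=4}^m\iint\lb\xi\rb^{-\frac1r-s_j(r)}\lb\sigma\rb^{-b}f_i\,d\xi d\sigma.$$
Both $\lb\sigma\rb^{-b}$ and $\lb\xi\rb^{-\frac1r-s_j(r)}$ belong to $L^r(\R)$, so by H\"older's inequality this is $\ls\prod_{i=1}^m\|f_i\|_{L^{r'}}$.
\end{proof}

Conjugation is an isometry of $X^r_{s,b}$, again because $n$ is odd. Hence \eqref{mest} also holds with conjugated factors.

\section{The contraction argument - proof of Theorem \ref{main}}\label{fix}

This last step is standard, see \cite{GTV} for $r=2$ and \cite[Section 2]{G04} in general. We include it for completeness. Let $U(t)=\F_x^{-1}e^{it\xi^n}\F_x$. Choose $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-1,1]$, and put $\psi_\delta(t)=\psi(t/\delta)$.

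\begin{lemma}\label{lin}
Let $1<r\le2$, $s\in\R$, $\frac1r<b<1+b'\le1$ and $0<\delta\le1$. Then $X^r_{s,b}$ embeds continuously into $C_b(\R,\widehat H^r_s)$, we have $\|\psi Uv_0\|_{X^r_{s,b}}\ls\|v_0\|_{\widehat H^r_s}$, and
\begin{equation}\label{duh}
\Big\|\psi_\delta(t)\int_0^tU(t-t')F(t')dt'\Big\|_{X^r_{s,b}}\ls\delta^{1+b'-b}\|F\|_{X^r_{s,b'}}.
\end{equation}
\end{lemma}

\begin{proof}
For functions of $t$ let $|h|_b=\|\lb\sigma\rb^b\widehat h\|_{L^{r'}}$. Then $\|u\|_{X^r_{s,b}}$ is the $L^{r'}_\xi$-norm of $\lb\xi\rb^s|e^{-it\xi^n}\F_xu(\xi,\cdot)|_b$. This gives the bound for $\psi Uv_0$. Since $\sup|h|\ls|h|_b$ and Schwartz functions are dense, it gives the embedding as well. It also reduces \eqref{duh} to the inequality $|\psi_\delta\int_0^th|_b\ls\delta^{1+b'-b}|h|_{b'}$ for Schwartz functions $h$. Up to a constant factor,
$$\psi_\delta\int_0^th=\int_{|\sigma|\le\frac1\delta}\psi_\delta\frac{e^{it\sigma}-1}{i\sigma}\,\widehat h\,d\sigma-\psi_\delta\int_{|\sigma|>\frac1\delta}\frac{\widehat h}{i\sigma}\,d\sigma+\psi_\delta\int_{|\sigma|>\frac1\delta}\frac{e^{it\sigma}\widehat h}{i\sigma}\,d\sigma.$$
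For $\chi$ in a bounded subset of $C_c^\infty(\R)$ we have $|\chi(\cdot/\delta)|_b\ls\delta^{\frac1r-b}$. For $|\sigma|\le\frac1\delta$ the function $\psi_\delta\frac{e^{it\sigma}-1}{i\delta\sigma}$ is of this form. So, by H\"older's inequality and $\frac1r<1+b'\le1$, the first two terms contribute
$$\ls\delta^{\frac1r-b}\int\min(\delta,|\sigma|^{-1})|\widehat h|\,d\sigma\ls\delta^{1+b'-b}|h|_{b'}.$$
For the third term we use $\lb\tau\rb\ls|\sigma|\lb\delta(\tau-\sigma)\rb$, valid for $|\sigma|>\frac1\delta$. Young's inequality gives the bound
$$\|\lb\delta\tau\rb^b\widehat{\psi_\delta}\|_{L^1}\,\||\sigma|^{b-1}\widehat h\|_{L^{r'}(|\sigma|>1/\delta)}\ls\delta^{1+b'-b}|h|_{b'}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption on $b$ says that $\frac1r<b<1-\frac\nu{nr'}$, so we can fix $b'$ with $b-1<b'<-\frac\nu{nr'}$. By Theorem \ref{est} each term of \eqref{nl} extends from Schwartz functions to a bounded multilinear map from $X^r_{s,b}$ into $X^r_{s,b'}$. A cutoff $\chi\in C_c^\infty(\R_t)$ acts boundedly on these spaces, so by density it may be moved onto any one factor. Hence the restriction of such a term to an open time interval depends only on the restrictions of its factors. In particular \eqref{eq} makes sense for $v\in X^r_{s,b}(\delta)$, and it is equivalent to Duhamel's formula. Persistence follows from the embedding in Lemma \ref{lin}.

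\medskip
1. Existence and dependence on the data. Consider data with $\|v_0\|_{\widehat H^r_{s_j(r)}}\le R$ and $\|v_0\|_{\widehat H^r_s}\le R'$, and equip $X^r_{s,b}$ with the equivalent norm
$$\|u\|_{(b)}=\|u\|_{X^r_{s_j(r),b}}+\frac R{R'}\|u\|_{X^r_{s,b}}.$$
Define $\|\cdot\|_{(b')}$ in the same way. In each summand of \eqref{mest} only one factor is measured with regularity $s$. Applying \eqref{mest} with $s_j(r)$ and with $s$, we therefore obtain
$$\|\NN(u)-\NN(w)\|_{(b')}\ls(1+\|u\|_{(b)}+\|w\|_{(b)})^{2j}\|u-w\|_{(b)},$$
with a constant independent of $R$ and $R'$. By Lemma \ref{lin} there is $C$, also independent of $R$ and $R'$, such that
$$v\mapsto\psi Uv_0-\psi_\delta\int_0^tU(t-t')\NN(v)(t')dt'$$
maps the ball $\|v\|_{(b)}\le CR$ into itself and has Lipschitz constant $\frac12$ there, as soon as $\delta^{1+b'-b}(1+R)^{2j}$ is small enough. This condition does not involve $R'$. The fixed point solves \eqref{eq} on $[-\delta,\delta]$. The fixed points $v$, $w$ belonging to two such data satisfy
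$$\|v-w\|_{(b)}\le2\|\psi U(v_0-w_0)\|_{(b)},$$
which is the asserted Lipschitz continuity. Since the map above is a continuous real polynomial in $(v_0,v)$, the implicit function theorem gives real analyticity, too.

\medskip
2. Uniqueness. Let $v,w\in X^r_{s,b}(\delta)$ be any two solutions with the same data, and fix extensions $\tilde v,\tilde w\in X^r_{s,b}$. The set of times where $v(t)=w(t)$ is closed and contains $0$. Let $t_0$ belong to it, and put $J=[t_0-\rho,t_0+\rho]\cap[-\delta,\delta]$ with $0<\rho\le1$. We write $\NN(\tilde v)-\NN(\tilde w)$ as a sum of products, each containing one factor $\tilde v-\tilde w$ or its conjugate. On $J$ this factor may be replaced by an arbitrary extension of $(v-w)|_J$. Now we use \eqref{mest} and \eqref{duh}, translated to the initial time $t_0$, and take the infimum over these extensions. This gives
$$\|v-w\|_{X^r_{s,b}(J)}\ls\rho^{1+b'-b}(1+\|\tilde v\|_{X^r_{s,b}}+\|\tilde w\|_{X^r_{s,b}})^{2j}\|v-w\|_{X^r_{s,b}(J)}.$$
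For small $\rho$ we conclude that $v=w$ on $J$. So the set in question is also open in $[-\delta,\delta]$, and it is the whole interval.
\end{proof}

\end{document}
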